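\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ta}{\mathrm{t}}
\newcommand{\no}{\mathrm{n}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\bo}{\mathrm{b}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sol}{Sol}

\title{On Maxwell's Equations with Robin Boundary Conditions on Globally Hyperbolic Spacetimes with Timelike Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

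\begin{document}
\maketitle

\begin{abstract}
Dappiaggi, Drago and Longhi classified the solutions of Maxwell's equations for $k$-forms on a globally hyperbolic spacetime with timelike boundary. They treated two boundary conditions and assumed that the D'Alembert--de Rham operator has advanced and retarded fundamental solutions. First we prove this assumption in full, with no symmetry, bounded geometry or sign hypothesis. Then we consider all Robin conditions $\nd A=f\,\ta A$ for the Maxwell operator, where $f$ is a smooth function on the connected boundary. We prove that every gauge invariant current generates smooth advanced and retarded potentials if and only if $f$ vanishes either nowhere or everywhere. This holds on every background and in every degree $0<k<\dim M$. In all the solvable cases we classify the solutions up to gauge and construct the algebra of observables.
\end{abstract}

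\section{Introduction}

The quantization of a linear field theory rests on its advanced and retarded fundamental solutions. On a globally hyperbolic spacetime without boundary their existence is classical \cite{BGP}, and Maxwell's equations reduce to the wave equation through the Lorenz gauge. If the spacetime $M$ has a timelike boundary \cite{AFS}, both steps depend on the boundary condition.

Dappiaggi, Drago and Longhi \cite{DDL} studied this problem for the Maxwell operator $\delta\dd$ on $k$-forms. Let $\ta$ and $\no$ denote the tangential and normal components at $\partial M$. The operator is formally self-adjoint under the condition $\ta A=0$ and under each of the Robin conditions
\begin{equation}\label{eq:robin}
\nd A=f\,\ta A,\qquad f\in C^\infty(\partial M).
\end{equation}
They classified the solutions for $\ta A=0$ and for $f=0$, and left two questions open. The first is whether the wave operator $\Box=\dd\delta+\delta\dd$ has fundamental solutions for five families of boundary conditions. This is their Assumption~16. Following \cite{DDF}, they verified it on ultrastatic spacetimes of bounded geometry, for time independent Robin coefficients of a definite sign. The second question is what happens for $f\neq0$ in \eqref{eq:robin}.

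Parts of these questions have since been answered. Ginoux and Murro \cite{GM} solved the mixed problem for symmetric hyperbolic systems, and Drago, Ginoux and Murro \cite{DGM} applied this to the Faraday tensor with vanishing normal component. For scalar fields on general backgrounds, propagators were constructed by Contini and Strohmaier \cite{CS} in the Dirichlet case and by Costeri, Dappiaggi and Ju\'arez-Aubry \cite{CDJ} in the Robin case. The work closest to ours is by Janssen, Nava and Rejzner \cite[App.~B]{JNR}. They construct propagators for \eqref{eq:robin} when $A$ is a $1$-form and $f$ is a constant of one sign, and they assume existence in their remaining cases with non-zero coupling.

We answer both questions completely. Theorem~\ref{thm:assumption} proves Assumption~16 of \cite{DDL} on every background, in every degree and for every smooth coefficient. Our main result, Theorem~\ref{thm:main}, states that Maxwell's equations with condition \eqref{eq:robin} have smooth advanced and retarded solutions exactly when $f$ has no zeros or is identically zero. In particular $f$ may be variable and of either sign.

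The reason for this dichotomy is that \eqref{eq:robin} breaks gauge invariance at the boundary. The boundary value $\phi$ of the gauge parameter becomes a dynamical field, the edge mode of \cite{DF,MMST,JNR}, governed by the operator $\delta f\dd$ on $\partial M$. If $f$ has no zeros, we choose a gauge in which the normal component of the potential is $-f\phi$. This component then obeys a condition of Wentzell type, \emph{cf.}~\cite{Zahn}, and the hidden regularity of the Dirichlet problem \cite{LLT} controls the coupling. At a zero of $f$ the boundary equation degenerates, and we show that the bulk cannot compensate for this.

The paper is organized as follows. Section~\ref{sec:geo} fixes the notation. Section~\ref{sec:main} treats in turn the wave operator, the Maxwell operator and the observables. Appendix~\ref{app:A} proves the underlying existence theorem. Appendix~\ref{app:B} proves the necessity of the condition on $f$.

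\section{Geometric Data}\label{sec:geo}

Let $(M,g)$ be a connected, oriented and time oriented Lorentzian manifold of dimension $m\ge2$ and signature $(-,+,\dots,+)$, with non-empty timelike boundary. We assume that it is globally hyperbolic, that is, causal and with compact sets $J^+(p)\cap J^-(q)$. As in \cite{DDL} we take $\partial M$ connected. This is needed only for the necessity statements.

\begin{theorem}[{\cite[Thm.~1.1]{AFS}}]\label{thm:AFS}
A globally hyperbolic spacetime with timelike boundary, possibly empty or disconnected, has a Cauchy temporal function $\tau$ with gradient tangent to the boundary. It is isometric to $\R\times\Sigma$ with metric $-\beta\,\dd\tau^2+h_\tau$.
\end{theorem}

We use the usual causal properties \cite{AFS}. The sets $I^\pm(p)$ are open, and $p\le q\ll r$ implies $p\ll r$. For compact $K$ the sets $J^\pm(K)$ are closed and $J^+(K)\cap\{\tau\le T\}$ is compact. A closed set is \emph{past compact} if it meets every $J^-(K)$ in a compact set, and \emph{future compact} in the time reversed case. It is \emph{timelike compact} if it is both, and \emph{spacelike compact} if it lies in some $J^+(K)\cup J^-(K)$. The subscripts $\mathrm{c},\mathrm{tc},\mathrm{sc}$ refer to compact, timelike compact and spacelike compact supports. Sections are smooth up to the boundary, and their supports may meet it.

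Let $\nu$ be the outward unit normal. For $\omega\in\Omega^k(M)$ let $\ta\omega$ be the pull-back to $\partial M$ and let $\no\omega=\ta(\nu\ip\omega)$. The pair $(\ta,\no)$ identifies $\Lambda^kT^*M|_{\partial M}$ with $\Lambda^kT^*\partial M\oplus\Lambda^{k-1}T^*\partial M$. We write $\dd,\delta$ also for the operators on $\partial M$, and we use the metric to contract with covectors. One has
\begin{gather}
\ta\dd=\dd\ta,\qquad \no\delta=-\delta\no,\qquad \nd\delta\omega=\no\Box\omega+\delta\,\nd\omega,\label{eq:comm}\\
\nd\omega=\ta\nabla_\nu\omega-\dd\no\omega+\kappa\omega,\qquad
\ta\delta\omega=\delta\ta\omega-\no\nabla_\nu\omega+\kappa'\omega,\label{eq:normal}
\end{gather}
where $\kappa,\kappa'$ are bundle maps built from the second fundamental form. For forms whose supports have compact intersection, the metric pairings satisfy
\begin{align}
(\dd\omega,\psi)-(\omega,\delta\psi)&=(\ta\omega,\no\psi)_\partial,\label{eq:stokes}\\
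(\delta\dd\omega,\psi)-(\omega,\delta\dd\psi)&=(\ta\omega,\nd\psi)_\partial-(\nd\omega,\ta\psi)_\partial,\label{eq:green1}\\
(\dd\delta\omega,\psi)-(\omega,\dd\delta\psi)&=(\ta\delta\omega,\no\psi)_\partial-(\no\omega,\ta\delta\psi)_\partial.\label{eq:green2}
\end{align}
Finally, every $j\in\Omega^k(\partial M)$ has a lift $E_j\in\Omega^k(M)$ with
\begin{equation}\label{eq:lift}
\ta E_j=0,\qquad\no E_j=0,\qquad\nd E_j=j,
\end{equation}
supported in any given neighbourhood of $\supp j$. It suffices to extend $-j$ and multiply by the distance from $\partial M$ and by a cutoff.

\section{Maxwell's Equations and Boundary Conditions}\label{sec:main}

\subsection{On the D'Alembert--de Rham wave operator}

\begin{definition}
A linear boundary value problem is \emph{causally well posed} if all smooth past compact data have a unique smooth past compact solution, this solution is supported in the causal future of the support of the data, and the same holds with time reversed.
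\end{definition}

Our existence results all come from one system, which couples a wave equation on $M$ to a wave equation on $\partial M$.

\begin{theorem}\label{thm:system}
Let $P$ and $Q$ be normally hyperbolic operators on vector bundles $\mathsf E\to M$ and $\mathsf F\to\partial M$, where $\mathsf F=0$ is allowed. Let $\nabla$ be a connection on $\mathsf E$, and let $\mathsf E|_{\partial M}=\mathsf E_0\oplus\mathsf E_1$, with projections $\pi_0,\pi_1$. For arbitrary smooth bundle maps $T,S,R$ over $\partial M$, the problem
\begin{equation}\label{eq:system}
\begin{aligned}
Pu&=F, & \pi_0u-T\phi&=h_0,\\
\pi_1\nabla_\nu u-S(u,\phi)&=h_1,\qquad & Q\phi-R(\nabla_\nu u,u)&=h_2
\end{aligned}
\end{equation}
for sections $u$ of $\mathsf E$ and $\phi$ of $\mathsf F$ is causally well posed. Here $F$ is given on $M$ and $h_0,h_1,h_2$ are given on $\partial M$.
\end{theorem}

The proof is in Appendix~\ref{app:A}. For $f\in C^\infty(\partial M)$ consider the boundary conditions
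\[
\begin{array}{rll}
\mathrm D: & \ta\omega=0, & \no\omega=0,\\
f_\parallel: & \ta\omega=0, & \ta\delta\omega-f\no\omega=0,\\
f_\perp: & \no\omega=0, & \nd\omega-f\ta\omega=0,\\
(f,0): & \ta\delta\omega=0, & \nd\omega-f\ta\omega=0.
\end{array}
\]
For $f=0$ the second and third are denoted by $\parallel$ and $\perp$. Let $\Omega^k_\sharp(M)$ be the space of forms obeying the condition $\sharp$. By \eqref{eq:green1} and \eqref{eq:green2}, $\Box$ is formally self-adjoint on each of these spaces. \emph{Fundamental solutions} for $\sharp$ are continuous maps $G^\pm_\sharp\colon\Omega^k_{\rm c}(M)\to\Omega^k_\sharp(M)$ such that
\[
\Box G^\pm_\sharp=\operatorname{Id},\qquad G^\pm_\sharp\Box=\operatorname{Id}\ \text{ on }\Omega^k_{\rm c}(M)\cap\Omega^k_\sharp(M),\qquad\supp G^\pm_\sharp\alpha\subseteq J^\pm(\supp\alpha).
\]
Suppose that $\Box\omega=\alpha$, $\omega\in\Omega^k_\sharp(M)$, is causally well posed. Then its solution operators have these properties, and they are defined on all past, respectively future, compact forms. Continuity follows from the closed graph theorem, applied to sources supported in a fixed compact set.

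\begin{theorem}\label{thm:assumption}
Let $0\le k\le m$, $f\in C^\infty(\partial M)$ and $\sharp\in\{\mathrm D,\parallel,\perp,f_\parallel,f_\perp\}$. The equation $\Box\omega=\alpha$ with condition $\sharp$ is causally well posed, also with inhomogeneous boundary values. In particular, Assumption~16 of \cite{DDL} always holds.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:system} with $P=\Box$ and $\mathsf F=0$. For $\mathrm D$ take $\mathsf E_1=0$. For $f_\parallel$ take $\pi_0=\ta$ and $\pi_1=\no$. Once $\ta\omega$ is prescribed, \eqref{eq:normal} turns the second condition into a prescription of $\no\nabla_\nu\omega-\kappa'\omega+f\no\omega$. For $f_\perp$ take $\pi_0=\no$ and $\pi_1=\ta$, and use \eqref{eq:normal} in the same way.
\end{proof}

The condition $(f,0)$ combines \eqref{eq:robin} with the Lorenz gauge. It is not of the above type, since it prescribes no component of $\omega$ and it contains tangential derivatives. For $f$ without zeros we reach it through the operator
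\[
\bo\,\omega=\nd\omega-f\ta\omega+f\,\dd(f^{-1}\no\omega).
\]

\begin{lemma}\label{lem:b}
If $f$ has no zeros, the problem $\Box B=\alpha$, $\bo B=h$, $\bo\delta B=h'$ is causally well posed in every degree.
\end{lemma}

\begin{proof}
Introduce the unknown $\phi=-f^{-1}\no B$. By \eqref{eq:normal},
\[
\bo B=\nd B-f(\ta B+\dd\phi)=\ta\nabla_\nu B+\kappa B-f\ta B+\dd f\wedge\phi.
\]
Suppose that $\Box B=\alpha$ and $\bo B=h$. Then \eqref{eq:comm} gives
\[
\nd\delta B=\no\alpha+\delta h+\delta(f\ta B+f\dd\phi),\qquad\no\delta B=\delta(f\phi),
\]
while \eqref{eq:normal} gives
\begin{equation}\label{eq:cancel}
\delta(f\ta B)-f\ta\delta B=f(\no\nabla_\nu B-\kappa'B)-\dd f\ip\ta B.
\end{equation}
Hence $\bo\delta B=h'$ is equivalent to
\[
Q\phi+\no\nabla_\nu B-\kappa'B-f^{-1}\dd f\ip\ta B=f^{-1}(h'-\no\alpha-\delta h),
\]
where $Q\phi=f^{-1}\delta(f\dd\phi)+\dd\big(f^{-1}\delta(f\phi)\big)$ is normally hyperbolic on $\partial M$. Together with $\no B+f\phi=0$, this is a system \eqref{eq:system} with $\pi_0=\no$, $\pi_1=\ta$ and $\mathsf F=\Lambda^{k-1}T^*\partial M$.
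\end{proof}

\begin{theorem}\label{thm:f0}
If $f$ has no zeros, the problem $\Box A=\alpha$, $A\in\Omega^k_{(f,0)}(M)$, is causally well posed in every degree.
\end{theorem}

\begin{proof}
Let $\alpha$ be past compact and set $C=G^+_\parallel\delta\alpha$. The form $\delta C$ solves the homogeneous $\parallel$ problem, so $\delta C=0$. By Lemma~\ref{lem:b} we can solve
\[
\Box B=\alpha,\qquad\bo B=0,\qquad\bo\delta B=\bo C.
\]
Then $W=\delta B-C$ satisfies $\Box W=0$, $\bo W=0$ and $\delta W=0$. The same lemma in degree $k-1$ gives $\delta B=C$.

Set $\phi=-f^{-1}\no B$ and use Theorem~\ref{thm:assumption} to solve $\Box\chi=0$, $\ta\chi=\phi$, $\ta\delta\chi=0$. A scalar Dirichlet problem of this kind is also used in \cite[App.~B]{JNR}. Again $\delta\chi=0$ by uniqueness, so $\delta\dd\chi=0$. Therefore $A=B+\dd\chi$ satisfies
\[
\Box A=\alpha,\qquad\ta\delta A=\ta C=0,\qquad\nd A=\nd B=f(\ta B+\dd\phi)=f\ta A.
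\]
All these forms are supported in $J^+(\supp\alpha)$. Reversing time gives advanced solutions.

For uniqueness, let $A\in\Omega^k_{(f,0)}(M)$ be past compact with $\Box A=0$. Given $\psi\in\Omega^k_{\rm c}(M)$, let $A'$ be an advanced solution with source $\psi$. Then $(A,\psi)=(A,\Box A')=(\Box A,A')=0$, so $A=0$.
\end{proof}

In all the above cases, Green's formula gives
\begin{equation}\label{eq:adjoint}
(\alpha,G^\pm_\sharp\alpha')=(G^\mp_\sharp\alpha,\alpha')
\end{equation}
for $\alpha$ compactly supported and $\alpha'$ timelike compact.

\subsection{On the Maxwell operator}

From now on $0<k<m$, and $\Omega^k_f(M)$ is the space of forms obeying \eqref{eq:robin}. When $f$ has zeros it is not obvious which gauge group to choose. We therefore ask for solutions only for currents that are invariant under the largest conceivable one.

\begin{definition}\label{def:solvable}
A current $\alpha\in\Omega^k_{\rm c}(M)$ is \emph{admissible} if $(\alpha,\omega)=0$ for every closed $\omega\in\Omega^k_f(M)$. The condition \eqref{eq:robin} is \emph{causally solvable} if for every admissible $\alpha$ there are $A^\pm\in\Omega^k_f(M)$ with
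\[
\delta\dd A^\pm=\alpha,\qquad\supp A^\pm\subseteq J^\pm(\supp\alpha).
\]
\end{definition}

No uniqueness, continuity or gauge condition is required in this definition.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be any globally hyperbolic spacetime with connected timelike boundary, let $0<k<m$ and let $f\in C^\infty(\partial M)$. The condition $\nd A=f\,\ta A$ is causally solvable if and only if $f$ has no zeros or $f$ is identically zero.
\end{theorem}

Necessity is proved in Appendix~\ref{app:B}. We prove sufficiency together with the classification of solutions, treating three cases at once. In each case $\cF$ is the space of fields, $\cG$ that of gauge parameters and $\cJ$ that of currents. The third case requires $f$ without zeros.
\[
\begin{array}{c|c|c|c|c}
&\cF\subset\Omega^k(M)&\cG\subseteq\Omega^{k-1}(M)&\cJ\subset\Omega^k(M)&G^\pm\\\hline
(\ta)&\ta A=0&\ta\chi=0&\delta\alpha=0&G^\pm_\parallel\\
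(\nd)&\nd A=0&\text{no condition}&\delta\alpha=0,\ \no\alpha=0&G^\pm_\perp\\
(f)&\nd A=f\ta A&\ta\chi=0&\delta\alpha=0&G^\pm_{(f,0)}
\end{array}
\]
By \eqref{eq:comm} and \eqref{eq:stokes} we have $\dd\cG\subseteq\cF$, $\delta\dd\cF\subseteq\cJ$ and $(\cJ_{\rm c},\dd\cG)=0$. Set $G=G^+-G^-$ and
\[
\Sol(M)=\frac{\cF\cap\ker\delta\dd}{\dd\cG},\qquad\Sol^{\rm sc}(M)=\frac{\cF_{\rm sc}\cap\ker\delta\dd}{\dd\cG_{\rm sc}}.
\]

\begin{lemma}\label{lem:gauge}
In each of the three cases the following statements hold, as do their time reversals.
\begin{enumerate}
\item If $\alpha\in\cJ$ is past compact, then $\delta G^+\alpha=0$, and hence $\delta\dd G^+\alpha=\alpha$.
\item If $A\in\cF$ is past compact, then $A=G^+\delta\dd A+\dd\chi$ for some $\chi\in\cG$ supported in $J^+(\supp A)$.
\item Every $A\in\cF$ is a sum $A^++A^-$ of elements of $\cF$ with $\pm\tau$ bounded below on $\supp A^\pm$. If $A$ is spacelike compact, so are $A^\pm$. The same holds for $\cG$.
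\end{enumerate}
\end{lemma}

\begin{proof}
1. The form $W=\delta G^+\alpha$ satisfies $\Box W=0$ and $\delta W=0$. In the cases $(\ta)$ and $(f)$ we have $\ta W=0$, so $W$ solves the homogeneous $\parallel$ problem. In the case $(\nd)$, \eqref{eq:comm} gives $\no W=0$ and $\nd W=\no\alpha=0$. Theorem~\ref{thm:assumption} gives $W=0$ in all cases.

2. In the cases $(\ta)$ and $(f)$ take $\chi=G^+_\parallel\delta A$. As in item 1, $\delta\chi=0$. In the case $(\nd)$ solve $\Box\chi=\delta A$, $\no\chi=0$, $\nd\chi=\no A$. Then $\no\delta\chi=0$ and $\nd\delta\chi=\no\delta A+\delta\no A=0$, so again $\delta\chi=0$. In all cases $A'=A-\dd\chi$ is coclosed and lies in $\cF$, and $\no A'=0$ in the case $(\nd)$. Thus $A'$ obeys the boundary condition of $G^+$, and $\Box A'=\delta\dd A$. Uniqueness gives $A'=G^+\delta\dd A$.

3. Let $\eta=\eta(\tau)$ equal $0$ for $\tau\le-1$ and $1$ for $\tau\ge1$. Multiplication by $\eta$ preserves $\cG$, and it preserves $\cF$ in the case $(\ta)$. In the other cases $\nu\tau=0$ gives $\nd(\eta A)=\eta\,\nd A-j$, where $j=\dd\eta\wedge\no A$. Take $A^+=\eta A+E_j$, with $E_j$ supported in $\{|\tau|\le2\}$, and compactly supported if $j$ is.
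\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
An admissible $\alpha$ annihilates $\dd\cG$. By \eqref{eq:stokes} it lies in $\cJ$, for the case $(\nd)$ or $(f)$ as appropriate. Take $A^\pm=G^\pm\alpha$.
\end{proof}

\begin{corollary}
For $0<k<m$, the operator $\Box$ has fundamental solutions for the condition $(f,0)$ if and only if $f$ has no zeros.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:f0}. Conversely, suppose that $G^\pm_{(f,0)}$ exist. The proof of item 1 above shows that $G^\pm_{(f,0)}\alpha$ solves Maxwell's equations for every coclosed $\alpha\in\Omega^k_{\rm c}(M)$. By Theorem~\ref{thm:main} it remains to exclude $f\equiv0$. In that case \eqref{eq:comm} would force $\no\alpha=0$ for all such $\alpha$. This fails for $\alpha=\delta\dd E_j$ with $j$ compactly supported and $\delta j\ne0$.
\end{proof}

\begin{theorem}\label{thm:class}
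In each of the three cases $G$ induces isomorphisms
\[
\cJ_{\rm tc}/\delta\dd\cF_{\rm tc}\to\Sol(M),\qquad\cJ_{\rm c}/\delta\dd\cF_{\rm c}\to\Sol^{\rm sc}(M).
\]
In particular every class has a representative in the Lorenz gauge. The formula $\sigma([A_1],[A_2])=(\delta\dd A_1^+,A_2)$ defines a presymplectic form on $\Sol^{\rm sc}(M)$, and $\sigma([G\alpha],[G\alpha'])=(\alpha,G\alpha')$.
\end{theorem}

\begin{proof}
We treat the first map. The same steps, keeping track of supports, apply to the second. By items 1 and 2 of Lemma~\ref{lem:gauge}, $G$ maps $\cJ_{\rm tc}$ to coclosed solutions and $\delta\dd\cF_{\rm tc}$ to $\dd\cG$.

Let $A$ be a solution. Then $\alpha=\delta\dd A^+=-\delta\dd A^-$ lies in $\cJ_{\rm tc}$, and
\[
G\alpha=G^+\delta\dd A^++G^-\delta\dd A^-\in A+\dd\cG
\]
by item 2. This proves surjectivity. If $G\alpha=\dd\chi$ with $\chi\in\cG$, then
\[
A'=G^+\alpha-\dd\chi^+=G^-\alpha+\dd\chi^-
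\]
lies in $\cF_{\rm tc}$, and $\delta\dd A'=\alpha$. This proves injectivity.

We have also shown that the inverse map is $[A]\mapsto[\delta\dd A^+]$. By \eqref{eq:stokes} and \eqref{eq:green1}, the pairing of $\cJ_{\rm c}$ with solutions descends to the quotients. Hence $\sigma$ is well defined and has the stated expression. It is antisymmetric by \eqref{eq:adjoint}.
\end{proof}

\begin{remark}
The cases $(\ta)$ and $(\nd)$ are those of \cite{DDL}. We have given a separate proof because the argument there uses the claim, in \cite[Rem.~22]{DDL}, that $\Box$ has no timelike compact solutions even without a boundary condition. This fails on $\R\times\{z\in\R^3:|z|\le1\}$. By Huygens' principle, a free wave with compactly supported data restricts there to a compactly supported solution.
\end{remark}

\subsection{The algebra of observables}

Let $\mathcal O(M)=\cJ_{\rm c}/\delta\dd\cF_{\rm c}$. The algebra of observables is the unital $*$-algebra with Hermitian generators $\widehat A([\alpha])$, linear in $[\alpha]\in\mathcal O(M)$, and relations
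\[
\big[\widehat A([\alpha]),\widehat A([\alpha'])\big]=i(\alpha,G\alpha')\,\mathbb I.
\]
The generators are optimal in the sense of Benini \cite{Ben}, whose cohomological argument we adapt.

\begin{proposition}
In each of the three cases the pairing $\mathcal O(M)\times\Sol(M)\to\R$ is non-degenerate in both arguments. The generator $\widehat A([\alpha])$ is central if and only if
\[
[G\alpha]\in\big(\dd\cG\cap\Omega^k_{\rm sc}(M)\big)/\dd\cG_{\rm sc}.
\]
This space is the same in the case $(f)$ as in the case $(\ta)$.
\end{proposition}

\begin{proof}
Suppose that $A\in\cF$ annihilates $\cJ_{\rm c}$. Testing with $\delta\psi$, for $\psi$ supported in the interior, gives $\dd A=0$. In the case $(f)$ it follows that $\ta A=f^{-1}\nd A=0$. Let $\mathrm{pr}\colon M\to\Sigma$ be the projection and let $A_0$ be the pull-back of $A$ to $\{0\}\times\Sigma$. Integration along the $\tau$-lines gives
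\[
A=\mathrm{pr}^*A_0+\dd\chi,\qquad\chi=\int_0^\tau\partial_\tau\ip A\in\cG,
\]
and $\chi$ is spacelike compact if $A$ is.

Let $\psi$ be a closed, compactly supported $(m-1-k)$-form on $\Sigma$, with vanishing pull-back to $\partial\Sigma$ in the case $(\nd)$. With $\eta$ as above, $\star^{-1}(\dd\eta\wedge\mathrm{pr}^*\psi)$ lies in $\cJ_{\rm c}$. Hence $\int_\Sigma A_0\wedge\psi=0$. By Poincar\'e--Lefschetz duality, integration pairs $H^k(\Sigma,\partial\Sigma)$ with $H^{m-1-k}_{\rm c}(\Sigma)$, and $H^k(\Sigma)$ with $H_{\rm c}^{m-1-k}(\Sigma,\partial\Sigma)$, non-degenerately in both arguments and in all degrees. Therefore $A\in\dd\cG$. Applying this to $A=G\alpha$ also gives the statement on central generators.

Now suppose that $\alpha\in\cJ_{\rm c}$ annihilates all solutions. By \eqref{eq:adjoint}, $A=G\alpha$ annihilates $\cJ_{\rm tc}$. We repeat the argument with $A_0$ compactly supported and $\psi$ of arbitrary support. This gives $G\alpha\in\dd\cG_{\rm sc}$, so $[\alpha]=0$ by Theorem~\ref{thm:class}.
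\end{proof}

\appendix

\section{Existence of fundamental solutions}\label{app:A}

We prove Theorem~\ref{thm:system}. Write \eqref{eq:system} as $L\Phi=D$, where $\Phi=(u,\phi)$ and $D=(F,h_0,h_1,h_2)$. By time reversal it suffices to treat past compact data.

A \emph{model} is a system of this form on the half-space $\{(y,x)\in\R^{m-1}\times[0,\infty)\}$, with time coordinate $t=y^0$ and the following properties. The bundles are trivial and $\pi_0,\pi_1$ are constant. The metric is uniformly close to the Minkowski metric $g_0$. Outside a compact set $g=g_0$, and $T$, $S$, $R$ and all lower order coefficients vanish. Near a boundary point $p$, in coordinates with $g(p)=g_0$, any system \eqref{eq:system} agrees with a model. In a model, $\Box$ and $\Box_\partial$ denote the scalar wave operators of the half-space and of its boundary, acting componentwise.

For $\gamma\ge1$ and $s\in\R$ let $\Lambda=(\gamma^2+|D_y|^2)^{1/2}$ and
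\[
|v|_s=\|\Lambda^se^{-\gamma t}v\|_{L^2(\R^{m-1})},\qquad
\|u\|_s^2=\int_0^\infty|u(\cdot,x)|_s^2\,\dd x,\qquad
[u]_s=\|u\|_s+\|\partial_xu\|_{s-1}.
\]
We write $|u|_s$ for the norm of the boundary value. Constants are independent of $\gamma$. We have $\gamma^r|v|_{s-r}\le|v|_s$ for $r\ge0$, and the trace inequality $|u|_{s-1/2}\le C[u]_s$. The next lemma collects standard energy estimates, \emph{cf.} \cite{LLT} and \cite[Sec.~24.1]{Hor}.

\begin{lemma}\label{lem:scalar}
Let $s\in\R$, let $\gamma$ be large, and let $u,v$ be scalar with $e^{-\gamma t}u$ and $e^{-\gamma t}v$ in $H^\infty$. Then
\begin{align}
\gamma[u]_s&\le C\big(\|\Box u\|_{s-1}+|\nu u|_{s-1/2}\big),\label{eq:N}\\
\gamma^{1/2}[u]_s+|\nu u|_{s-1}&\le C\big(\gamma^{-1/2}\|\Box u\|_{s-1}+|u|_s\big),\label{eq:D}\\
\gamma|v|_s&\le C|\Box_\partial v|_{s-1}.\label{eq:B}
\end{align}
The last estimate also holds for compactly supported $v\in H^s$.
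\end{lemma}

\begin{proof}
Let $s=1$ first. Contract the stress-energy tensor of $u$ with $e^{-2\gamma t}\partial_t$ and apply the divergence theorem. The field $\partial_t$ is timelike and tangent to the boundary, and $\gamma\|u\|_0\le\|\partial_tu\|_0$. For large $\gamma$ we obtain
\[
\gamma[u]_1^2\le C\big(\|\Box u\|_0[u]_1+|I|\big),\qquad I=\int_{x=0}e^{-2\gamma t}\,\nu u\,\partial_tu\,\dd\mu_\partial.
\]
Since $|I|\le C|\nu u|_{1/2}|u|_{1/2}\le C|\nu u|_{1/2}[u]_1$, this gives \eqref{eq:N}. Using an extension of $\nu$ in place of $\partial_t$ gives
\[
|\nu u|_0^2\le C\big(|u|_1^2+\gamma[u]_1^2+\|\Box u\|_0[u]_1\big).
\]
Together with the first inequality and $|I|\le C|\nu u|_0|u|_1$, this yields \eqref{eq:D}. The first computation, with no boundary term, gives \eqref{eq:B}.

For general $s$, divide $\Box$ by the coefficient of $\partial_x^2$ and $\nu$ by the coefficient of $\partial_x$. Apply the case $s=1$ to $e^{\gamma t}\Lambda^{s-1}e^{-\gamma t}u$. The commutator of $\Lambda^{s-1}$ with a coefficient has order $s-2$, uniformly in $\gamma$. The commutator with $\Box$ therefore contributes at most $C[u]_s$ to $\|\cdot\|_0$. The commutator with $\nu$ contributes at most $C|u|_{s-1/2}\le C[u]_s$ in \eqref{eq:N} and $C|u|_{s-1}$ in \eqref{eq:D}. These terms are absorbed for large $\gamma$. The same argument applies to \eqref{eq:B}, and Friedrichs' mollifier lemma gives the last assertion.
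\end{proof}

Define $L_0\Phi=(\Box u,\ \pi_0u-T\phi,\ \nu\pi_1u,\ \Box_\partial\phi)$ and
\begin{align*}
N_s(\Phi)&=\gamma^{1/2}[u]_s+|\nu u|_{s-1}+|\phi|_s,\\
N'_s(D)&=\gamma^{-1/2}\|F\|_{s-1}+|h_0|_s+\gamma^{-1/2}|h_1|_{s-1/2}+\gamma^{-1}|h_2|_{s-1}.
\end{align*}
Apply \eqref{eq:B} to $\phi$, \eqref{eq:D} to $\pi_0u$ and \eqref{eq:N} to $\pi_1u$. Since $|h_1|_{s-1}\le\gamma^{-1/2}|h_1|_{s-1/2}$, this gives the first of the estimates
\begin{equation}\label{eq:contraction}
N_s(\Phi)\le CN_s'(L_0\Phi),\qquad N_s'\big((L-L_0)\Phi\big)\le C\gamma^{-1}N_s(\Phi).
\end{equation}
The second holds because the left side is at most a constant times
\[
\gamma^{-1/2}\big([u]_s+|u|_{s-1/2}+|\phi|_{s-1/2}\big)+\gamma^{-1}\big(|\phi|_s+|\nu u|_{s-1}+|u|_{s-1}\big).
\]
Consequently, for large $\gamma$,
\begin{equation}\label{eq:apriori}
N_s(\Phi)\le CN'_s(L\Phi).
\end{equation}

\begin{lemma}\label{lem:support}
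If $\Phi$ is smooth and past compact on $M$ and $L\Phi=0$ on $I^-(q)$, then $\Phi=0$ on $I^-(q)$.
\end{lemma}

\begin{proof}
The set $M'=I^-(q)$ is open, connected and causally convex, so it is globally hyperbolic. Let $\tau'$ be a temporal function on $M'$ as in Theorem~\ref{thm:AFS}.

We claim that each set $\{\tau'\le c\}$ is closed in $M$. Let $r\in\overline{M'}\setminus M'$. Then $I^-(r)\subseteq M'$, and a timelike curve with future endpoint $r$ is future inextensible in $M'$. So there is $r'\ll r$ with $\tau'(r')>c$. The neighbourhood $I^+(r')$ of $r$ misses $\{\tau'\le c\}$, which proves the claim.

It follows that $\supp\Phi\cap\{\tau'\le c\}$ is compact. If $\supp\Phi$ meets $M'$, then $\tau'$ attains a minimum on it at some point $p$, say $\tau'(p)=0$. An interior point $p$ is excluded by the classical uniqueness theorem across spacelike hypersurfaces.

So let $p\in\partial M$, and let $\varrho$ be the Euclidean distance from $p$ in a chart. Since $\nabla\tau'$ is tangent to the boundary, there are model coordinates at $p$ with $t=c\tau'+\varrho^2$, $c>0$. Near $p$ we have $t\ge\varrho^2$ on $\supp\Phi$. For a cutoff $\zeta$ equal to $1$ near $p$, the section $L(\zeta\Phi)$ is therefore supported in $\{t\ge\varepsilon\}$ for some $\varepsilon>0$. By \eqref{eq:apriori}, $N_1(\zeta\Phi)=O(e^{-\gamma\varepsilon/2})$ as $\gamma\to\infty$. Hence $\zeta\Phi=0$ for $t<\varepsilon/2$, which contradicts $p\in\supp\Phi$.
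\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Uniqueness and the support property follow from Lemma~\ref{lem:support}, applied to the points $q\notin J^+(\supp D)$. We prove existence in three steps.

\emph{Models.} Consider a model with metric $-\beta\,\dd t^2+h_t$, and write $z$ for the spatial coordinates. We use the following classical result \cite{Ikawa}. For such a metric, the scalar Dirichlet and Neumann problems with smooth data vanishing for $t\le t_0$ have smooth solutions vanishing for $t\le t_0$. It is stated there for domains with compact boundary. It applies to compactly supported data on the half-space by finite propagation speed, and inhomogeneous boundary values are removed by subtracting a smooth lift.

Let $D$ be compactly supported in the cone $\mathcal C=\{t\ge-r,\ |z|\le r+2(t+r)\}$. We solve $L_0\Phi=D$ first for $\phi$ and then for $u$. The solution is supported in $\mathcal C$ by Lemma~\ref{lem:support}. For large $t$ it is a free Minkowski wave, so its Sobolev norms on time slices grow at most linearly, and Lemma~\ref{lem:scalar} applies to it.

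The coefficients of $L-L_0$ have compact support. We can thus set $\Phi_0=0$ and solve successively
\[
L_0\Phi_{l+1}=D-(L-L_0)\Phi_l.
\]
For each $s$, \eqref{eq:contraction} shows that this sequence converges in $N_s$ when $\gamma$ is large. The sequence does not depend on $s$ or $\gamma$. So all tangential derivatives of $u_l$, $\partial_xu_l$ and $\phi_l$ converge in $L^2_{\rm loc}$. The interior equation gives the same for all higher $x$-derivatives. The limit is a smooth solution supported in $\mathcal C$.

\emph{Local solutions.} At $p\in\partial M$ use product coordinates from Theorem~\ref{thm:AFS}. Choose a model that agrees with $L$ on $\{|t|<3r,\ |z|<10r\}$. For data supported in $V_p=\{|t|<r,\ |z|<r\}$, the model solution stays in this region while $t<2r$. We cut it off in time and extend it by zero. Thus there is $\varepsilon_p>0$ such that every $D$ supported in $V_p$ agrees on $\{\tau<\tau(p)+\varepsilon_p\}$ with $L\Phi$, for some compactly supported $\Phi$. At interior points the same follows from the theory without boundary \cite{BGP}.

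\emph{Global solutions.} Let $D$ be supported in a compact set $K$. Let $T_*$ be the supremum of the $T$ for which a past compact solution exists on $\{\tau<T\}$. By Lemma~\ref{lem:support} these solutions agree and are supported in $J^+(K)$. They define a solution $\Phi$ on $\{\tau<T_*\}$.

Suppose that $T_*<\infty$. Cover $J^+(K)\cap\{\tau=T_*\}$ by finitely many $V_p$ with $\tau(p)=T_*$. Choose $\varepsilon<\min\varepsilon_p$ so that they also cover $J^+(K)\cap\{|\tau-T_*|\le\varepsilon\}$. Let $\eta(\tau)$ equal $1$ for $\tau\le T_*-\varepsilon$ and $0$ for $\tau\ge T_*-\varepsilon/2$. On $\{\tau<T_*+\varepsilon\}$, the remainder $D-L(\eta\Phi)$ is a finite sum of data supported in the sets $V_p$. Adding their local solutions to $\eta\Phi$ contradicts the definition of $T_*$.

Finally, decompose a past compact $D$ by a locally finite partition of unity with compact supports. The corresponding sum of solutions is locally finite, since each $J^-(K)\cap\supp D$ is compact.
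\end{proof}

\section{Robin coefficients with zeros}\label{app:B}

We prove necessity in Theorem~\ref{thm:main}. Throughout, assume that \eqref{eq:robin} is causally solvable, that $f\not\equiv0$, and that $Z=f^{-1}(0)$ is not empty. The following three lemmas together give a contradiction.

\begin{lemma}\label{lem:regular}
We have $k=1$, and $\dd f\neq0$ on $Z$.
\end{lemma}

\begin{proof}
Let $j\in\Omega^k_{\rm c}(\partial M)$ be supported in $\supp f$. A closed $\omega\in\Omega^k_f(M)$ satisfies $f\ta\omega=0$, so $\ta\omega=0$ on $\supp f$. By \eqref{eq:stokes}, $(\delta\dd E_j,\omega)=-(j,\ta\omega)_\partial=0$. Thus $\delta\dd E_j$ is admissible. Applying $\no$ to the equation $\delta\dd A^+=\delta\dd E_j$ gives
\begin{equation}\label{eq:obstruction}
\delta j=\delta(fa)=f\delta a-\dd f\ip a\qquad\text{for the smooth form }a=\ta A^+.
\end{equation}

Suppose that $\supp f\ne\partial M$. By connectedness, $\supp f$ has a topological boundary point $p$, and $f$ vanishes to infinite order there. Let $r$ be the Euclidean distance from $p$ in a chart, and use Euclidean norms. The functions $r^{-2l}f$, $l=1,2$, are smooth. Apply \eqref{eq:obstruction} to $j=\zeta r^{-2l}fe$, where $\zeta$ is a cutoff and $e$ runs over the Hodge duals of the coordinate $(m-1-k)$-forms. These $e$ are coclosed and form a frame. We obtain $|\dd(r^{-2l}f)|\le C(|f|+|\dd f|)$ near $p$, and hence
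\[
\big|\dd f-2l\,r^{-1}f\,\dd r\big|\le Cr^2\big(|f|+|\dd f|\big),\qquad l=1,2.
\]
Combining the two inequalities gives $|f|+|\dd f|\le Cr^2(|f|+|\dd f|)$. So $f=0$ near $p$, which is impossible.

Hence $\supp f=\partial M$, and $j$ is arbitrary. At $p\in Z$ the value $\delta j(p)$ can be any $(k-1)$-covector. By \eqref{eq:obstruction}, the map $\dd f\ip\colon\Lambda^kT_p^*\partial M\to\Lambda^{k-1}T^*_p\partial M$ is onto. In particular $\dd f(p)\ne0$. If $k\ge2$, then $\dd f\ip$ is non-zero on $\Lambda^{k-1}T_p^*\partial M$ but vanishes on the image of this map. Therefore $k=1$.
\end{proof}

So $Z$ is a hypersurface of $\partial M$, and every closed $\omega\in\Omega^1_f(M)$ has $\ta\omega=0$. On a coordinate box at the boundary such an $\omega$ equals $\dd\chi$ with $\ta\chi=0$. By \eqref{eq:stokes}, \emph{every coclosed $1$-form with compact support in such a box is admissible}. Below, $g(\dd f,\dd f)$ is computed in the boundary metric.

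\begin{lemma}
We have $g(\dd f,\dd f)=0$ on $Z$.
\end{lemma}

\begin{proof}
Suppose that $g(\dd f,\dd f)\ne0$ at $p\in Z$, and normalize $\tau(p)=0$. Following a familiar pattern for proving non-solvability, we construct a singular solution with smooth source, and then show by duality that it must be smooth. Complex valued forms are handled through their real and imaginary parts.

\emph{Geometric optics.} Let $U$ be a small box around $p$ in product coordinates, with boundary $x=0$. There is a phase $\Psi$ on $U$ with $\Psi|_{\partial M}=f$ and $\nu\Psi\ne0$, chosen as follows.
\begin{itemize}
\item If $\dd f$ is timelike, $\Psi$ is the real solution of $g(\dd\Psi,\dd\Psi)=0$ whose rays enter $M$ towards the future.
\item If $\dd f$ is spacelike, $\Psi$ solves this equation to infinite order at $x=0$, and $\operatorname{Im}\Psi\ge cx$ with $c>0$.
\end{itemize}
For $\mu\in\mathbb Z$, let $\cI^\mu$ consist of the forms on $U$ that are, up to a smooth term,
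\[
\int_1^\infty e^{i\lambda\Psi}a(\cdot,\lambda)\,\dd\lambda,\qquad a\sim\sum_{l\ge0}\lambda^{\mu-l}a_l.
\]
Define $I^\mu$ in the same way on $U\cap\partial M$, with phase $f$. Elements of $\cI^\mu$ are smooth in $x$ with values in distributions. They have boundary values in $I^\mu$, and Green's formulas hold against smooth forms.

We use the standard calculus of these classes, see \cite[Sec.~18.2]{Hor} and \cite[Ch.~IX]{Tay}. Asymptotic sums exist, and an element of all orders is smooth. A first order operator raises the order by one. An element of $I^\mu$ has principal symbol $a_0|_Z$. It lies in $I^{\mu-1}$ if this symbol vanishes, and it is singular wherever the symbol is non-zero. Integration by parts in $\lambda$ shows that $f$ maps $I^\mu$ to $I^{\mu-1}$, multiplying the symbol by $i\mu$. Two consequences follow.
\begin{enumerate}
\item[(a)] On scalars, $\delta f\dd$ maps $I^\mu$ to $I^{\mu+1}$ and multiplies the symbol by $i(\mu+1)g(\dd f,\dd f)$.
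\item[(b)] For every $1$-form $j\in I^\mu$ there is $B\in\cI^{\mu-1}$ such that $\Box B$ is smooth and $\nd B-j\in I^{\mu-1}$.
\end{enumerate}
For (b), solve the transport equations along $\nabla\Psi$, which is transversal to the boundary. As initial value take $\no a_0=0$, and $\ta a_0$ equal to the symbol of $j$ divided by $i\nu\Psi$. For the complex phase it suffices to solve them in Taylor series at $x=0$.

These operations preserve the property that the symbols on $Z$, of all orders, are supported in a small compact neighbourhood $K$ of $p$ in $Z$. We impose this property. Singular supports then lie in a set $\Gamma$. It is $K$ itself for the complex phase, and the union of the future directed rays from $K$ for the real phase. For small $K$ and $\varepsilon>0$, the set $\Gamma\cap\{\tau\le\varepsilon\}$ is compact in $U$.

\emph{The singular solution.} Choose a scalar $\phi_0\in I^{-1}$ whose symbol is non-zero at $p$. By (b), choose $B_0\in\cI^{-2}$ with $\nd B_0-f\dd\phi_0\in I^{-2}$. We construct $(B_l,\phi_l)$, with $\Box B_l$ smooth, such that
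\[
e_l=\nd B_l-f(\ta B_l+\dd\phi_l)\in I^{-2-l},\qquad
r_l=\delta\big(f(\ta B_l+\dd\phi_l)\big)\in I^{-1-l}.
\]
This holds for $l=0$, because the factor in (a) vanishes for $\mu=-1$. For $\mu=-2-l$ that factor is non-zero. So there is $\phi'\in I^{-2-l}$ with $\delta(f\dd\phi')+r_l\in I^{-2-l}$. By (b) there is $B'\in\cI^{-3-l}$ with $\nd B'-f\dd\phi'+e_l\in I^{-3-l}$. Since $f\ta B'\in I^{-4-l}$, the pair $(B_l+B',\phi_l+\phi')$ has the required properties for $l+1$.

Take asymptotic sums, and multiply them by a cutoff in $C_{\rm c}^\infty(U)$ equal to $1$ near $\Gamma\cap\{\tau\le\varepsilon\}$. We obtain compactly supported $B\in\cI^{-2}$ and $\phi\in I^{-1}$ such that
\[
\Box B,\qquad\nd B-f(\ta B+\dd\phi),\qquad\delta\,\nd B
\]
are smooth on $M_\varepsilon=\{\tau<\varepsilon\}$. From now on we decrease $\varepsilon$ when necessary.

By \eqref{eq:comm}, the scalar $W=\delta B$ has $\Box W$ and $\nd W$ smooth on $M_\varepsilon$. Let $W'$ be the smooth retarded solution of the Neumann problem with these data. For $\psi\in C^\infty_{\rm c}(M_\varepsilon)$, Green's formula gives $(W-W',\psi)=(W-W',\Box G^-_\perp\psi)=0$. So $W$ is smooth on $M_\varepsilon$.

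Extend $\phi$ to a compactly supported distribution $\chi$ on $U$, smooth in $x$, and put $A=B+\dd\chi$. Then $\delta\dd A=\Box B-\dd W$ and $\nd A-f\ta A$ are smooth on $M_\varepsilon$. After subtracting a smooth lift \eqref{eq:lift}, we have $\nd A=f\ta A$ there. The form $\ta A=\dd\phi+\ta B\in I^0$ has non-zero symbol at $p$, so it is singular at $p$.

\emph{Duality.} Let $\eta(\tau)$ equal $1$ for $\tau\le\varepsilon/2$ and $0$ for $\tau\ge3\varepsilon/4$. The smooth form $\eta\,\delta\dd A$ has compact support in $U$, and its divergence is supported in $\{\tau\ge\varepsilon/2\}$. Integrate this divergence along the $x$-lines, starting from the side of $U$ opposite to $\partial M$. This gives a vector field parallel to $\partial_x$ with the same divergence, compactly supported in $U\cap\{\tau\ge\varepsilon/2\}$. Subtracting its dual $1$-form, we obtain an admissible current equal to $\delta\dd A$ on $M_{\varepsilon/2}$. Let $A^+$ be a smooth retarded solution for this current.

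For $\psi\in\Omega^2_{\rm c}(U\cap M_{\varepsilon/2})$, let $A^-$ be a smooth advanced solution for the admissible current $\delta\psi$. By \eqref{eq:green1} and \eqref{eq:stokes},
\[
0=(A-A^+,\delta\dd A^-)=\big(\dd(A-A^+),\psi\big)-\big(\ta(A-A^+),\no\psi\big)_\partial.
\]
Forms $\psi$ supported in the interior give $\dd(A-A^+)=0$. General $\psi$ then give $\ta A=\ta A^+$ near $p$. This is impossible, since $\ta A$ is singular at $p$.
\end{proof}

If $Z$ is null, its conormal directions are glancing for the bulk equation and the above construction is not available. We use a scaling argument instead.

\begin{lemma}
The function $g(\dd f,\dd f)$ cannot vanish identically on $Z$.
\end{lemma}

\begin{proof}
Suppose that it does, so that $m\ge3$. Fix $p\in Z$. Choose model coordinates centred at $p$, with $t$ a positive multiple of $\tau-\tau(p)$, such that
\[
f=c\rho,\qquad\rho=t-y^1,\qquad c\ne0.
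\]
To do so, rotate until $\dd f(p)=c(\dd t-\dd y^1)$, and then take $t-f/c$ as the new $y^1$. Choose a small closed half-ball $K$ about $p$, a number $\varepsilon>0$, and a cutoff $\zeta$ supported where the model agrees with $M$, with $\zeta=1$ near $J^+(K)\cap\{t\le\varepsilon\}$.

\emph{The equations.} Let $j\in\Omega^1(\partial M)$ be supported in a fixed smaller closed ball about $p$, and let $E_j$ be supported in $K$. Let $A^+$ be a retarded solution for $\delta\dd E_j$, and put $A=A^+-E_j$. By Theorem~\ref{thm:assumption}, solve the scalar problem $\Box\chi=\delta A$, $\nd\chi-f\ta\chi=\no A$. Then $B=A-\dd\chi$ and $\phi=\ta\chi$ are supported in $J^+(K)$, and
\[
\delta B=0,\qquad\delta\dd B=0,\qquad\no B=-f\phi,\qquad\nd B=f(\ta B+\dd\phi)-j.
\]
By \eqref{eq:comm}, \eqref{eq:normal} and \eqref{eq:cancel} it follows that
\begin{gather}
\Box B=0,\qquad\no B=-f\phi,\qquad\ta\nabla_\nu B+\kappa B-f\ta B=-\phi\,\dd f-j,\label{eq:null1}\\
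\delta(f\dd\phi)=\delta j-f(\no\nabla_\nu B-\kappa'B)+\dd f\ip\ta B.\label{eq:null2}
\end{gather}
The smooth triples $(j,B,\phi)$ with these supports that solve \eqref{eq:null1} and \eqref{eq:null2} form a Fr\'echet space. We have just shown that it projects onto the space of the forms $j$. By the open mapping theorem there are $C,r$ such that, for each $j$, some solution satisfies $\|(B,\phi)\|_{C^3(\supp\zeta)}\le C\|j\|_{C^r}$.

Fix a smooth $1$-form $j_0$ on $\R^{m-1}$ with compact support in $\{\rho<0\}$. For large $\gamma$ let $j$ have components $\gamma^{1/2}j_0(\gamma y)$, and choose such a solution. Replace $(B,\phi)$ by $\zeta(B,\phi)$. This produces errors in \eqref{eq:null1} and \eqref{eq:null2} that are supported in $\{t\ge\varepsilon\}$ and polynomially bounded in $\gamma$. In the weighted norms of Appendix~\ref{app:A}, with this same $\gamma$, they are $O(e^{-\gamma\varepsilon/2})$.

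Put
\[
w=|\rho|^{1/2}\phi,\qquad\theta=\operatorname{sgn}(\rho)|\rho|^{-1/2}.
\]
On $\supp\zeta$ the function $g(\dd\rho,\dd\rho)$ is a smooth multiple of $\rho$. Moreover $\rho\,\theta'=-\theta/2$ as distributions. Hence $\Box_\partial|\rho|^{1/2}=q\theta$ with $q$ smooth, and the Leibniz rule gives $\Box_\partial w=\theta\big(\delta(\rho\,\dd\phi)+q\phi\big)$. Up to the cutoff error, \eqref{eq:null2} becomes
\begin{equation}\label{eq:null3}
\Box_\partial w-c^{-1}\theta\,\delta j=-|\rho|^{1/2}(\no\nabla_\nu B-\kappa'B)+\theta\,(\dd\rho\ip\ta B+q\phi).
\end{equation}

\emph{Hardy inequalities.} For $v$ supported in $\supp\zeta$, and uniformly in $\gamma$,
\begin{equation}\label{eq:hardy}
\begin{aligned}
\big||\rho|^{1/2}v\big|_{-1/4}&\le C|v|_{-1/4},\qquad&|f\phi|_{3/4}&\le C|w|_{3/4},\\
|\theta v|_{-1/4}&\le C|v|_{1/4},&|\phi|_{1/4}&\le C|w|_{3/4}.
\end{aligned}
\end{equation}
To prove these, take $\rho$ as one of the linear coordinates and Fourier transform in the others. This reduces them to inequalities on the line, with a parameter in the Sobolev norms.

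After a cutoff, $|\rho|^{1/2}$ and $\operatorname{sgn}(\rho)|\rho|^{1/2}$ are bounded and lie in the algebra $H^{3/4}(\R)$. They are therefore multipliers of $H^s$ for $0\le s\le3/4$, uniformly in the parameter. Duality gives the same for $-3/4\le s\le0$. This proves the first row.

The second row is scale invariant, so we may set the parameter equal to $1$. We use Hardy's inequality $\||\rho|^{-s}v\|_{L^2}\le C\|v\|_{H^s}$. It holds for $s=1/4$, and for $s=3/4$ if $v(0)=0$ \cite[Ch.~1, Sec.~11]{LM}. The case $s=1/4$ and its dual give the bound on $\theta v$. The case $s=3/4$ applies to $w$ and bounds $\|\phi\|_{L^2}$. It remains to estimate
\[
\iint\frac{|\phi(\rho)-\phi(\rho')|^2}{|\rho-\rho'|^{3/2}}\,\dd\rho\,\dd\rho'.
\]
The region $|\rho-\rho'|>|\rho|/2$ contributes at most $C\int|\rho|^{-1/2}|\phi|^2=C\int|\rho|^{-3/2}|w|^2$. In the remaining region
\[
|\phi(\rho)-\phi(\rho')|\le C|\rho-\rho'|^{-1/2}|w(\rho)-w(\rho')|+C|\rho|^{-3/2}|\rho-\rho'|\,|w(\rho)|.
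\]
The first term contributes the squared $H^{3/4}$ seminorm of $w$, and the second at most $C\int|\rho|^{-3/2}|w|^2$. This proves \eqref{eq:hardy}.

\emph{The scaling limit.} Apply \eqref{eq:apriori} with $s=3/4$ and $\mathsf F=0$ to \eqref{eq:null1}, treating $\phi$ and $j$ as data. With \eqref{eq:hardy} and the trace inequality we obtain
\[
|B|_{1/4}+|\nabla_\nu B|_{-1/4}\le CX,\qquad X=|w|_{3/4}+\gamma^{-1/2}|j|_{1/4}+e^{-\gamma\varepsilon/2}.
\]
Then \eqref{eq:null3}, \eqref{eq:hardy} and \eqref{eq:B} give
\[
\big|\Box_\partial w-c^{-1}\theta\,\delta j\big|_{-1/4}\le CX,\qquad\gamma|w|_{3/4}\le C|\Box_\partial w|_{-1/4}.
\]
Let $w_\gamma(y)=w(y/\gamma)$. Let $\Box_\gamma$ and $\delta_\gamma$ belong to the boundary metric with components $g_{ab}(y/\gamma)$, and put $S_\gamma=c^{-1}\theta\,\delta_\gamma j_0$. Denote by $|\cdot|'_s$ the norms with $\gamma=1$, so that $|v(\gamma\,\cdot)|_s=\gamma^{s-(m-1)/2}|v|'_s$. The last two estimates become
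\[
|\Box_\gamma w_\gamma-S_\gamma|'_{-1/4}\le C\gamma^{-1}\big(|w_\gamma|'_{3/4}+1\big),\qquad|w_\gamma|'_{3/4}\le C|\Box_\gamma w_\gamma|'_{-1/4}.
\]
As $\gamma\to\infty$, $S_\gamma$ converges in $C^\infty_{\rm c}$ to $S_\infty=c^{-1}\theta\,\delta_\infty j_0$, where the subscript $\infty$ refers to the Minkowski metric. Hence $w_\gamma$ is bounded in $e^tH^{3/4}$. A subsequence converges weakly to some $w_\infty$ with $\Box_\infty w_\infty=S_\infty$. Each $w_\gamma$ vanishes on $\{\rho=0\}$, and the trace is continuous on $H^{3/4}$. So $w_\infty$ vanishes there too.

The Fourier transform shows that $\Box_\infty$ is injective on $e^tH^{3/4}$. Thus $w_\infty$ is the retarded solution with source $S_\infty$. Integrate it over $y^2,\dots,y^{m-2}$ and apply d'Alembert's formula in $(t,y^1)$. At a point with $\rho=0$ and $t$ large, the past cone contains the support of the integrated source. Therefore
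\[
0=\frac12\int S_\infty=\frac1{2c}\int g_0(\dd\theta,j_0).
\]
Since $\dd\theta\ne0$ on $\{\rho<0\}$, this is false for a suitable $j_0$.
\end{proof}

The last two lemmas contradict each other. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
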